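\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\Ker}{Ker}

\title{An Explicit Unramified Class of Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{Mathematics Subject Classification}. 14E08, 12G05, 20J06.}
\footnotetext{\textit{Keywords and phrases}. Noether's problem, unramified
cohomology, Chern classes, $p$-groups.}}

\begin{abstract}
For a finite group $G$, let $\C(G)$ be the field of invariant rational
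functions on its regular representation. Hoshi, Kang and Yamasaki, building on
work of Peyre, proved that for each odd prime $p$ some group $G$ of order $p^9$
has $\br_{\nr}(\C(G))=0$ and $H^3_{\nr}(\C(G),\QZ)\ne 0$. We give a short proof
that uses one explicit cocycle and two involutions of a group of affine
transformations of $\F_p[t]/(t^3)$. The proof gives examples of order $p^n$ for
every $n\ge 5$, which is the best possible range.
\end{abstract}

%------------------------------------S1
\section{Introduction}

A finitely generated extension of $\C$ is \emph{rational} if it is purely
transcendental, and \emph{stably rational} if it becomes rational after
finitely many variables are adjoined. A finite group $G$ permutes variables
$x_g$ $(g\in G)$ by left translation. Noether's problem over $\C$ concerns the
rationality of $\C(G):=\C(x_g:g\in G)^G$.

For a finitely generated extension $K/\C$, the group $H^d_{\nr}(K,\QZ)$ consists
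of the classes in $H^d(K,\QZ)$ whose residues vanish at all discrete valuations
of $K$ trivial on $\C$. For $d=2$ it is the unramified Brauer group
$\br_{\nr}(K)$. These groups do not change when variables are adjoined to $K$
\cite[Proposition 1.2]{CTO}, so for $d\geq 1$ they obstruct stable rationality.
Saltman \cite{Sa1} found the first groups with $\br_{\nr}(\C(G))\ne0$, and
Bogomolov \cite{Bo} found smaller ones. Peyre showed that degree three can
detect what degree two misses.

\begin{theorem}[{Peyre \cite[Theorem 3]{Pe2} for $n=12$; Hoshi, Kang and
Yamasaki \cite[Theorem 1.4]{HKY1} for $n=9$}]\label{t1.1}
For every odd prime $p$ and $n\in\{9,12\}$, some group $G$ of order $p^n$
satisfies $\br_{\nr}(\C(G))=0$ and $H^3_{\nr}(\C(G),\QZ)\ne0$.
\end{theorem}

Both cases rest on \cite[Theorem 2]{Pe2}, which embeds a certain subquotient of
an exterior cube in $H^3_{\nr}(\C(G),\QZ)$. Peyre obtains it by determining the
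kernel of $H^3(G,\QZ)\to H^3(\C(G),\QZ)$ in terms of corestrictions from all
subgroups, and then controlling these corestrictions. His tools include
Bloch--Ogus theory, the Merkurjev--Suslin theorem and the Fulton--MacPherson
formula for Chern classes of induced representations. The examples then require
calculations in $\wedge^2\F_p^6$ and $\wedge^3\F_p^6$. Later, examples of order
$p^5$ were found by computer for three primes.

\begin{theorem}[{Hoshi, Kang and Yamasaki \cite{HKY2}}]\label{t1.2}
If $p\in\{3,5,7\}$ and $G$ is a group of order $p^5$ in the isoclinism family
$\Phi_7$, then $\br_{\nr}(\C(G))=0$ and $H^3_{\nr}(\C(G),\QZ)\simeq\Z/p\Z$.
\end{theorem}

We treat one group of this family by hand, for all odd primes at once. The
outcome contains Theorem \ref{t1.1}.

\begin{theorem}\label{t1.3}
For every odd prime $p$ and every $n\ge5$, in particular for $n=9$, some group
$G$ of order $p^n$ satisfies $\br_{\nr}(\C(G))=0$ and
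$H^3_{\nr}(\C(G),\QZ)\ne0$. For such a group, $\C(G)$ is not stably rational.
\end{theorem}

The main difficulty is to show that a class $\alpha\in H^3(G,\QZ)$ stays non-zero
over $\C(G)$. If it does not, it comes from the Chern classes of a virtual
representation. Our $\alpha$ changes sign under two commuting involutions of
$G$, so the virtual representation may be assumed to do the same. The list of
conjugacy classes shows that it is then inflated from an abelian quotient of
$G$, and $\alpha$ is not. This argument uses neither \cite[Theorem 2]{Pe2} nor
the three tools named above, and it needs no corestrictions and no computer.

Several ingredients are due to others. The choice of the group was suggested by
Theorem \ref{t1.2}, and the vanishing of its unramified Brauer group is known
\cite[Theorem 1.12]{HKK}. The link with Chern classes (Lemma \ref{l2.5}) is the
easy half of a result of Peyre \cite[Corollaries 3.1.3 and 3.1.9]{Pe1}; see also
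Saltman \cite{Sa2} and Totaro \cite{To}. We prove both facts below, the second
with a Bockstein argument taken from Schreieder \cite{Sc}. Studying residues
through centralizers is standard \cite{Bo,Pe2,BBP}, and so is proving a symbol
unramified by killing it locally \cite{CTO}. What seems to be new is the
explicit class, the sign argument for its non-vanishing, and the conclusion for
$p\ge11$ and $5\le n\le 8$.

Section 2 contains the whole proof of Theorem \ref{t1.3}. Section 3 records two
consequences and the origin of the class.

%------------------------------------S2
\section{Main results}

From now on $p$ is an odd prime. We identify $\F_p$ with $\frac1p\Z/\Z\subset\QZ$.

\begin{defn}\label{d2.1}
Let $A=\F_p[t]/(t^3)$, and let the multiplicative group $Q=1+tA$ act on the
additive group $A$ by multiplication. Put
\[
G=A\rtimes Q,\qquad (a,u)(a',u')=(a+ua',uu').
\]
This group has order $p^5$. The group $Q\simeq\F_p^2$ has the basis
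$q_1=1+t+\frac12t^2$, $q_2=1+t^2$. Define functions
$a_0,a_1,a_2,x,y:G\to\F_p$ of $g=(a,u)$ by
\[
a=a_0+a_1t+a_2t^2,\qquad u=q_1^xq_2^y=1+xt+(y+\tfrac12x^2)t^2 .
\]
Their values at $g'=(a',u')$ are written with primes.
\end{defn}

The functions $a_0,x,y$ are homomorphisms, and
\begin{align}
a_1(gg')&=a_1+a_1'+xa_0',\label{q1}\\
a_2(gg')&=a_2+a_2'+xa_1'+(y+\tfrac12x^2)a_0',\label{q2}\\
g'gg'^{-1}&=\bigl(a+(u'-1)a-(u-1)a',\,u\bigr).\label{q3}
\end{align}
Let $N$ be the subgroup $\{x=a_0=0\}$. By \eqref{q3}, the center of $G$ is
$Z(G)=t^2A$, and the conjugacy class of $g$ is $(a+J,u)$, where
\begin{equation}\label{q4}
J=taA+(u-1)A=
\begin{cases}
tA&\text{if }g\notin N,\\
t^2A&\text{if }g\in N\setminus Z(G).
\end{cases}
\end{equation}

\begin{defn}\label{d2.2}
Consider the $2$-cochain $b=a_1\cup a_0+x\cup\frac12a_0^2$, that is,
\[
b(g,g')=a_1a_0'+\tfrac12x(a_0')^2 .
\]
It is a cocycle, because $\delta a_1=-x\cup a_0$ by \eqref{q1} and
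$\delta(\frac12a_0^2)=-a_0\cup a_0$. Let $\alpha\in H^3(G,\QZ)$ be the image of
the class $y\cup b\in H^3(G,\F_p)$.
\end{defn}

For a virtual complex representation $\xi$ of a finite group $H$, put
\[
s(\xi)=c_1(\xi)^2-2c_2(\xi)\in H^4(H,\Z).
\]
The map $s$ is additive, by the Whitney formula, and commutes with pull-backs.
The Bockstein isomorphism $H^3(H,\QZ)\to H^4(H,\Z)$ is denoted by $\beta$. In
degree two we use the usual formula.

\begin{theorem}[{Bogomolov \cite[Theorem 3.1]{Bo}}]\label{t2.3}
For a finite group $H$, the group $\br_{\nr}(\C(H))$ is isomorphic to the group
of classes in $H^2(H,\QZ)$ that vanish on every subgroup generated by two
commuting elements.
\end{theorem}

\begin{theorem}\label{t2.4}
Let $G$ and $\alpha$ be as in Definitions \ref{d2.1} and \ref{d2.2}. Then
$\br_{\nr}(\C(G))=0$, and the image of $\alpha$ in $H^3(\C(G),\QZ)$ is unramified
and non-zero.
\end{theorem}

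\begin{proof}
Step 1. \emph{The unramified Brauer group vanishes.}

By Theorem \ref{t2.3}, it suffices to split any central extension of $G$ by
$\QZ$ in which commuting elements have commuting lifts. The preimages
$\tilde A$ of $A$ and $\tilde Q$ of $Q$ are then abelian. Since $\QZ$ is
divisible, the extension splits over $Q$, so it has the form
$\tilde A\rtimes Q$. We need a $Q$-stable complement to $\QZ$ in $\tilde A$.

Lift $1\in A$ to an element $e_0$ of order $p$, and put $e_1=(q_1-1)e_0$ and
$e_2=(q_1-1)e_1$. These three elements are killed by $p$ and lift the basis
$1,\ t+\frac12t^2,\ t^2$ of $A$, so they span a complement. Since commuting
elements have commuting lifts, $Q$ fixes $e_2$ and $q_2$ fixes $e_1$. Finally,
$(1,q_1)$ and $(q_1-1,q_2)$ commute in $G$, because $(q_1-1)^2=q_2-1$ in $A$.
Hence $(e_0,q_1)$ and $(e_1,q_2)$ commute, which says that $q_2e_0=e_0+e_2$. So
the complement is $Q$-stable.

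\bigskip
Step 2. \emph{The image of $\alpha$ is unramified.}

Let $\Gamma$ be the absolute Galois group of the completion of $\C(G)$ at a
discrete valuation trivial on $\C$, and let $\varphi:\Gamma\to G$ be the
associated homomorphism. The inertia subgroup $I$ is central in $\Gamma$, since
the residue field contains $\C$. The residue of $\alpha$ vanishes if
$\varphi^*\alpha$ is inflated from $\Gamma/I$ \cite[Chapter II, \S7]{GMS}. This
is the case if $\varphi(I)\subset Z(G)$, because $y\cup b$ does not involve
$a_2$ and is therefore inflated from $G/Z(G)$.

Otherwise $\varphi(\Gamma)$ centralizes a non-central element $g'$, and we show
that $\varphi^*\alpha=0$. By \eqref{q3}, every $g\in\varphi(\Gamma)$ satisfies
$(u'-1)a=(u-1)a'$. If $g'\notin N$, the coefficient of $t$ gives
$x'a_0=a_0'x$. If $g'\in N$, the coefficient of $t^2$ gives $y'a_0=a_1'x$. In
both cases we have a non-trivial linear relation between $a_0$ and $x$, viewed
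as functions on $\Gamma$. If $a_0=0$ on $\Gamma$, then $b=0$ on $\Gamma$. So
assume that $x=\lambda a_0$ with $\lambda\in\F_p$.

By \eqref{q1}, $z=a_1-\frac12\lambda a_0^2$ is a homomorphism $\Gamma\to\F_p$.
Put $\theta(g,g')=\frac12a_0a_0'(a_0+a_0')$. Substituting into Definition
\ref{d2.2} and \eqref{q2}, we get two identities of cochains on $\Gamma$:
\[
b=z\cup a_0+\lambda\theta,\qquad
-\delta a_2=\lambda\,a_0\cup z+y\cup a_0+\lambda^2\theta .
\]
Now $\theta$ is the pull-back by $a_0$ of a $2$-cocycle of $\Z/p\Z$. The group
$H^2(\Z/p\Z,\F_p)$ is generated by the class of the extension $\Z/p^2\Z$, and by
Kummer theory $a_0$ lifts to $\Gamma\to\Z/p^2\Z$. Hence $\theta$ is a coboundary
on $\Gamma$. In $H^3(\Gamma,\F_p)$ we obtain
\[
y\cup b=-\,y\cup a_0\cup z=\lambda\,a_0\cup z\cup z=0,
\]
since $z\cup z=0$ for odd $p$.

\bigskip
Step 3. \emph{The class $\alpha$ is not inflated from $G/tA=(A/tA)\times Q$.}

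The Hochschild--Serre spectral sequence gives a natural map
\[
r:\Ker\bigl(H^3(G,\QZ)\to H^3(A,\QZ)\bigr)\longrightarrow
H^1\bigl(Q,H^2(A,\QZ)\bigr).
\]
As $y$ comes from $Q$, we have $\alpha|_A=0$. By multiplicativity, $r(\alpha)$
is represented up to sign by the cocycle $q\mapsto y(q)\,b|_A$.

Identify $H^2(A,\QZ)$ with the space of alternating forms on $A$. Then $b|_A$ is
the non-zero form $a_1a_0'-a_0a_1'$. Since $Q$ acts on $A$ with determinant one,
$c\mapsto\det(c,\cdot,\cdot)$ is an isomorphism of $Q$-modules
$A\to H^2(A,\QZ)$. So the relation $q_2-1=(q_1-1)^2$ also holds on $H^2(A,\QZ)$.
If $r(\alpha)$ were zero, some form $\eta$ would satisfy $(q_1-1)\eta=0$ and
$(q_2-1)\eta=b|_A\ne0$, contradicting this relation. Thus $r(\alpha)\ne0$.

Suppose that $\alpha$ is the inflation of $\gamma\in H^3(G/tA,\QZ)$. Then
$\gamma$ vanishes on $A/tA$, because $\alpha|_A=0$ and the group homomorphism
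$A\to A/tA$ has a section. By naturality, $r(\alpha)$ comes from
$H^1(Q,H^2(A/tA,\QZ))$. This group is zero since $A/tA$ is cyclic, a
contradiction.

\bigskip
Step 4. \emph{The image of $\alpha$ is non-zero.}

Let $a\mapsto\bar a$ be the ring automorphism of $A$ with $\bar t=-t$. Define two
commuting involutive automorphisms of $G$ by
\[
\sigma(a,u)=(\bar a,\bar u),\qquad \tau(a,u)=(-\bar a,\bar u).
\]
Among the five coordinates, $\sigma$ changes the signs of $x,a_1$, and $\tau$
changes the signs of $x,a_0,a_2$. Hence $\sigma^*\alpha=\tau^*\alpha=-\alpha$.

Suppose that $\alpha$ vanishes in $H^3(\C(G),\QZ)$. By Lemma \ref{l2.5} below,
$2\beta(\alpha)=s(\xi)$ for some virtual representation $\xi$. Put
$\zeta=(1-\sigma^*)(1-\tau^*)\xi$. Then
\[
s(\zeta)=8\beta(\alpha),\qquad \sigma^*\zeta=\tau^*\zeta=-\zeta .
\]
Let $f$ be the character of $\zeta$. It vanishes on $Z(G)$, which $\sigma$ fixes
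pointwise. It also vanishes at each $g\in N\setminus Z(G)$, because $\tau(g)$
differs from $g$ only in the coordinate $a_2$, and so is conjugate to $g$ by
\eqref{q4}. Thus $f=0$ on $N$. Outside $N$, every coset of $tA$ is a conjugacy
class, again by \eqref{q4}. Therefore $f$ is constant on all cosets of $tA$,
and $\zeta$ is inflated from $G/tA$. So is $s(\zeta)=8\beta(\alpha)$. Since
$\beta$ is a natural isomorphism and $p$ is odd, $\alpha$ is inflated from
$G/tA$. This contradicts Step 3.
\end{proof}

\begin{lemma}[{cf.\ \cite[Section 3.1]{Pe1}}]\label{l2.5}
Let $H$ be a finite group with $|H|\ge6$. If $\alpha\in H^3(H,\QZ)$ vanishes in
$H^3(\C(H),\QZ)$, then $2\beta(\alpha)=s(\xi)$ for some virtual representation
$\xi$ of $H$.
\end{lemma}

\begin{proof}
Let $W$ be the regular representation and $W^\circ$ the open set on which $H$
acts freely. Then $X=W^\circ/H$ is a smooth quasi-projective variety with
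function field $\C(H)$. The complement of $W^\circ$ is a union of linear
subspaces of codimension at least $|H|/2\ge3$. So $W^\circ$ is $4$-connected, and
the singular cohomology of $X$ agrees with the cohomology of $H$ in degrees at
most $4$.

We first show that $\beta(\alpha)$ is algebraic. By the comparison of \'etale and
singular cohomology, $H^3(\C(H),\QZ)$ is the direct limit of the groups
$H^3(U,\QZ)$ over the dense Zariski open sets $U\subset X$. Hence $\alpha$
vanishes outside a reduced divisor $D\subset X$. Let $S$ be the singular locus
of $D$. By the Gysin sequence,
\[
\alpha|_{X\setminus S}=i_*\gamma,\qquad
\beta(\alpha)|_{X\setminus S}=\pm\, i_*\beta(\gamma)
\]
for some $\gamma\in H^1(D\setminus S,\QZ)$, where $i$ is the inclusion of
$D\setminus S$. By Kummer theory, $\beta(\gamma)$ is the first Chern class of an
algebraic line bundle, which is trivial on a dense open subset of $D$. So we may
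enlarge $S$, keeping it closed of codimension at least $2$ in $X$, so that
$\beta(\alpha)|_{X\setminus S}=0$. Then $\beta(\alpha)$ comes from $H^4_S(X,\Z)$.
It is therefore an integral combination of the classes $[Y]$ of the components
$Y$ of $S$ that have codimension $2$.

For each such $Y$, the class $[\mathcal O_Y]\in K_0(X)$ has $c_1=0$ and
$c_2=-[Y]$ \cite[\S15.3]{Fu}, so $s([\mathcal O_Y])=2[Y]$. Finally, every element
of $K_0(X)$ comes from the representation ring $R(H)$. Indeed,
$R(H)=K_0^H(W)$ by homotopy invariance, and
$K_0^H(W)\to K_0^H(W^\circ)=K_0(X)$ is onto because equivariant coherent sheaves
extend from $W^\circ$ to $W$ \cite[Theorems 4.1 and 2.7]{Th}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Let $G$ be the group of Definition \ref{d2.1}, and let $C_m$ be cyclic of order
$m=p^{n-5}$. The regular representation of $G$ and a faithful character of $C_m$
add up to a faithful representation of $G\times C_m$, with invariant field
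$\C(G)(w^m)$ for a variable $w$. By the no-name lemma, the invariant fields of
any two faithful representations of a finite group become isomorphic after
variables are adjoined. Hence $\C(G\times C_m)$ and $\C(G)$ have the same
unramified cohomology, and Theorem \ref{t2.4} applies.
\end{proof}

%------------------------------------S3
\section{Further remarks}

The range of $n$ in Theorem \ref{t1.3} cannot be enlarged.

\begin{prop}\label{p3.1}
For every odd prime $p$, the least order of a $p$-group $H$ with
$H^3_{\nr}(\C(H),\QZ)\ne0$ is $p^5$.
\end{prop}

\begin{proof}
Chu and Kang \cite{CK} proved that $\C(H)$ is rational when $|H|$ divides $p^4$.
Theorem \ref{t2.4} supplies an example of order $p^5$.
\end{proof}

The non-vanishing in Theorem \ref{t1.2} also extends to all odd primes.

\begin{prop}\label{p3.2}
Let $p$ be an odd prime and $H$ a $p$-group in the isoclinism family $\Phi_7$.
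Then $H^3_{\nr}(\C(H),\QZ)\ne0$, so $\C(H)$ is not stably rational.
\end{prop}

\begin{proof}
The group $G$ of Definition \ref{d2.1} has center of order $p$ and commutator
subgroup $tA\simeq C_p\times C_p$. Among groups of order $p^5$, these properties
single out $\Phi_7$ in James's classification \cite{Ja}. Isoclinic groups have
stably isomorphic invariant fields by \cite[Theorem 6]{BB}. Now apply Theorem
\ref{t2.4}.
\end{proof}

\begin{remark}
For $p=3,5,7$, Theorem \ref{t1.2} shows that $\alpha$ generates
$H^3_{\nr}(\C(G),\QZ)$. Our argument gives no upper bound for this group, and we
do not know whether $\alpha$ generates it for $p\ge11$.
\end{remark}

We end with the origin of $\alpha$. The quotient $G/Z(G)$ is the product of the
Heisenberg group, with coordinates $x,a_0,a_1$, and a cyclic group, with
coordinate $y$. The cocycle $b$ represents, up to sign, the familiar Massey
product $\langle x,a_0,a_0\rangle$ on the first factor. The centralizer of a
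non-central element of $G$ has abelian image in that factor. So, over the
completions that matter, $y\cup b$ becomes a product of three characters, and
the relation supplied by the remaining coordinate $a_2$ kills this product.

%------------------------------------References
\end{document}
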